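\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Var}{\mathop{\mathbf{Var}}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\eCSP}{\exists\mathrm{CSP}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}

\title{Tolerant Testing of Assignments to\\ Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
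\maketitle

\begin{abstract}
Let $\bfA$ be a finite relational structure. An algorithm is given an $n$-variable instance of $\CSP(\bfA)$ and may query the values of an assignment. Chen, Valeriote and Yoshida determined when a constant number of queries can tell satisfying assignments from those that are far from satisfying. We determine when few queries can \emph{measure} the distance from satisfying.

Our first result is a trichotomy for tolerant testing.
\begin{itemize}
\itemsep=0pt
\item With majority and Maltsev polymorphisms, a constant number of queries suffices.
\item Otherwise, with a $(k+1)$-ary near-unanimity polymorphism, the number of queries is unbounded, but $n^{1-\Omega(1)}$ queries approximate the distance within a factor $k$ and any fixed additive error.
\item For every other $\bfA$, any constant tolerance costs $\Omega(n)$ queries.
\end{itemize}
In the last case we also prove a linear lower bound for ordinary two-sided error testing of existentially quantified instances, which answers a question of Chen, Valeriote and Yoshida.

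Our second result is a trichotomy (constant, $n^{1-\Omega(1)}$, or linear) for estimating the distance within an arbitrarily small additive error, for all $\bfA$ that contain equality. It implies that, unless $\mathrm{P}=\mathrm{NP}$, the distance can be estimated with a sublinear number of queries exactly when it can be computed in polynomial time.

Both results rest on a new algorithm, which estimates the fractional cover number of an unknown induced subhypergraph of a known hypergraph. As a special case, the distance of a Boolean function from monotonicity on an arbitrary $n$-element poset can be estimated within $\pm\epsilon$ using $n^{1-\Omega_\epsilon(1)}$ queries.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{template} is a finite relational structure $\bfA=(A;\Gamma)$. An instance of $\CSP(\bfA)$ is a set of constraints that apply relations from $\Gamma$ to variables. In an instance of $\eCSP(\bfA)$, some of the variables may be existentially quantified. In either case the $n$ free variables carry non-negative weights that sum to one. The \emph{distance} $\dist_\caI(f)$ of an assignment $f$ from an instance $\caI$ is the least weight of a set of variables on which $f$ can be changed so as to satisfy $\caI$.

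In assignment testing, an algorithm knows $\caI$ and pays for each value of $f$ that it reads. An \emph{$\epsilon$-tester} must accept satisfying assignments and reject assignments at distance more than $\epsilon$, each with probability at least $2/3$. It has \emph{one-sided error} if it never rejects a satisfying assignment. Testing monotonicity on a poset~\cite{FLNRRS} and testing membership in a code given by parity checks~\cite{BHR} are both problems of this form.

Chen, Valeriote and Yoshida~\cite{CVY} characterized the templates that admit constant-query testers. They also showed that $\eCSP(\bfA)$ has a one-sided error tester with $o(n)$ queries exactly when $\bfA$ has a near-unanimity polymorphism. Their linear lower bound uses both the quantifiers and the restriction to one-sided error, and they asked what happens when either is removed.

An ordinary tester is allowed to reject an assignment that has a single wrong value, so it says little about noisy data. Parnas, Ron and Rubinfeld~\cite{PRR} introduced two stronger tasks. A \emph{$(\delta,\epsilon)$-tolerant tester} must accept when $\dist_\caI(f)\le\delta$ and reject when $\dist_\caI(f)>\epsilon$. An \emph{$\epsilon$-estimator} must output $\dist_\caI(f)$ within $\pm\epsilon$. Both may be adaptive and may fail with probability $1/3$. In this paper we classify templates by the number of queries that these two tasks require. Throughout, $\bfA$, $\epsilon$ and $\delta$ are fixed while $n$ grows, and hidden constants may depend on them.

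\subsection{Contributions}

An operation $A^m\to A$ is a \emph{polymorphism} of $\bfA$ if every relation in $\Gamma$ is closed under its coordinatewise application.

\begin{definition}
An operation of arity at least three is a \emph{near-unanimity} operation if it returns $a$ whenever all but at most one of its arguments equal $a$. A ternary near-unanimity operation is a \emph{majority} operation. A \emph{Maltsev} operation is a ternary operation $\mathsf{m}$ with $\mathsf{m}(a,b,b)=\mathsf{m}(b,b,a)=a$ for all $a,b$.
\end{definition}

Our first theorem classifies tolerant testing. It needs neither quantifiers nor a restriction on the error.

\begin{theorem}\label{the:tolerant}
For every template $\bfA$, the following trichotomy holds for both $\CSP(\bfA)$ and $\eCSP(\bfA)$.
\begin{itemize}
\itemsep=0pt
\item[(1)] If $\bfA$ has majority and Maltsev polymorphisms, then for every $\epsilon>0$ there are $\delta>0$ and a $(\delta,\epsilon)$-tolerant tester that makes a constant number of queries.
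\item[(2)] Otherwise, if $\bfA$ has a $(k+1)$-ary near-unanimity polymorphism, then for all $\delta<\epsilon/k$ there are $c>0$ and a $(\delta,\epsilon)$-tolerant tester that makes $O(n^{1-c})$ queries. For small $\epsilon$, no constant number of queries suffices.
\item[(3)] Otherwise, there is $\epsilon>0$ such that, for every $\delta>0$, every $(\delta,\epsilon)$-tolerant tester makes $\Omega(n)$ queries.
\end{itemize}
\end{theorem}

The algebraic step behind (3) also settles the question of~\cite{CVY} about two-sided error: their trichotomy for $\eCSP$ holds for arbitrary testers.

\begin{theorem}\label{the:two-sided}
If $\bfA$ has no near-unanimity polymorphism, then for some $\epsilon>0$ every $\epsilon$-tester for $\eCSP(\bfA)$, even one with two-sided error, makes $\Omega(n)$ queries.
\end{theorem}

Our second classification says when the factor $k$ in Theorem~\ref{the:tolerant} can be replaced by $1$. Recall that a \emph{comparability graph} is a graph whose edges can be oriented transitively.

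\begin{definition}
A \emph{point} of an instance $\caI$ is a pair $(x,a)$ such that some satisfying assignment maps $x$ to $a$. Two points are \emph{compatible} if one satisfying assignment contains both. The \emph{conflict graph} $G_\caI$ has the points as vertices and the incompatible pairs as edges. We call $\bfA$ a \emph{comparability template} if it has a majority polymorphism and $G_\caI$ is a comparability graph for every instance $\caI$ of $\CSP(\bfA)$.
\end{definition}

\begin{theorem}\label{the:estimation}
For every template $\bfA$ that contains the equality relation, the following trichotomy holds for both $\CSP(\bfA)$ and $\eCSP(\bfA)$.
\begin{itemize}
\itemsep=0pt
\item[(1)] If $\bfA$ is a comparability template with a Maltsev polymorphism, then for every $\epsilon>0$ there is an $\epsilon$-estimator that makes a constant number of queries.
\item[(2)] If $\bfA$ is a comparability template without a Maltsev polymorphism, then for every $\epsilon>0$ there are $c>0$ and an $\epsilon$-estimator that makes $O(n^{1-c})$ queries. For small $\epsilon$, no constant number of queries suffices.
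\item[(3)] Otherwise, for some $\epsilon>0$, every $\epsilon$-estimator makes $\Omega(n)$ queries.
\end{itemize}
\end{theorem}

These bounds are unconditional, and the lower bounds allow unlimited computation. Nevertheless, the line between (2) and (3) is also a computational one. When all of $f$ is given, the distance is computable in polynomial time in cases (1) and (2), and computing it is NP-hard in case (3); see Corollary~\ref{cor:np}.

In the following examples, equality is understood to be one of the relations.

\begin{example}
If every relation is the graph of a permutation of $A$, then $\bfA$ has majority and Maltsev polymorphisms~\cite{CVY}. Each conflict graph is a disjoint union of complete multipartite graphs. Hence the distance can be estimated with a constant number of queries.
\end{example}

\begin{example}
Let $\bfA=(\{0,1\};\le)$, which has a majority polymorphism. Both constant assignments satisfy every instance, so conflict graphs are bipartite and $\bfA$ is a comparability template. Thus the distance of a Boolean function from monotonicity on \emph{any} $n$-element poset can be estimated within $\pm\epsilon$ with $O(n^{1-c})$ queries. We know of no earlier sublinear bound for this problem.
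\end{example}

\begin{example}
The template of $2$-SAT has a majority polymorphism, but its conflict graphs can contain induced $5$-cycles. So a factor $2$, with any fixed additive error, is achievable with a sublinear number of queries, while a factor $1$ is not.
\end{example}

\begin{example}
Let $A=\{0,1\}^2$, with the two relations ``equal first bits'' and ``equal second bits''. Bitwise majority and bitwise $x+y+z$ are polymorphisms, so tolerant testing takes a constant number of queries. This is not a comparability template, since the sets $\{00,01\}$ and $\{00,10\}$ would contradict Lemma~\ref{lem:laminar}. Estimation therefore takes $\Omega(n)$ queries.
\end{example}

The sublinear upper bounds follow from a result that does not mention CSPs. For a hypergraph $\caH$ and a vertex set $S$, let $\caH[S]$ consist of the edges contained in $S$, and let $\tau^*_w$ denote the least weight of a fractional vertex cover.

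\begin{theorem}\label{the:cover}
For all $k\ge2$ and $\epsilon>0$ there is $c>0$ with the following property. Suppose we know a hypergraph $\caH$ on $N$ vertices whose edges are non-empty and have size at most $k$, and vertex weights $w\ge0$ of total at most one. Given membership queries to a vertex set $S$, we can estimate $\tau^*_w(\caH[S])$ within $\pm\epsilon$, with probability at least $9/10$, using $O(N^{1-c})$ queries.
\end{theorem}

\subsection{Proof outline}

\paragraph{Estimating covers.}
With a near-unanimity polymorphism, the distance is the vertex cover number of the hypergraph of small non-extendable parts of $f$. For a comparability template, it can be expressed through the vertex cover number of a bipartite graph. This reduces both sublinear upper bounds to Theorem~\ref{the:cover}.

The difficulty in that theorem is that a vertex may lie in very many edges of $\caH$ and in only one edge of $\caH[S]$. We cannot afford to search for that edge, so we cannot run a local algorithm on $\caH[S]$. Instead we \emph{learn} a low-degree subhypergraph that has nearly the same optimum on $S$. We keep a distribution on the edges, sample a subhypergraph from it, and obtain local access to a nearly optimal cover of the sample. We would like to double the probability of each edge that this cover misses, but finding those edges would mean reading the entire cover. The key step shows that a few values of the cover suffice to name a set of edges that has small probability and contains nearly all of the missed part of an optimal fractional matching. After $O(\log N)$ rounds of doubling, one of the samples has been good enough.

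\paragraph{No near-unanimity polymorphism $\Rightarrow$ tolerant testing is hard.}
Apart from a case already known to be hard, such a template defines positive clauses of every length, and hence every monotone condition. We use these to express a list version of a linear system with hidden right-hand sides. In a planted system each variable needs one of its $q$ values in its list. In a random system the lists need constant density. The two cases look the same until linearly many right-hand sides have been read.

\paragraph{Not a comparability template $\Rightarrow$ estimation is hard.}
Gallai's theory of transitive orientations turns a bad conflict graph into a gadget for the Boolean constraint ``not both''. With this gadget, the same hidden linear systems can be encoded as vertex cover problems.

\paragraph{The constant-query cases.}
For tolerant testing, a separation argument spreads out the queries of the tester of~\cite{CVY}. For estimation, we show that conflict graphs have no induced four-vertex path. The distance is then computed by a bounded-depth formula of averages and minima.

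\subsection{Related work}

Fischer et al.~\cite{FLNRRS} related monotonicity and $2$-SAT to covers of violation graphs and gave testers with $O(\sqrt n)$ queries. Ben-Sasson, Harsha and Raskhodnikova~\cite{BHR} proved linear lower bounds for $3$-SAT and for linear equations. The algebraic classification of ordinary testing was developed in~\cite{Yoshida,BY,CVY}. Estimators for monotone read-once formulas appear in~\cite{FGL}, and Fischer and Fortnow~\cite{FF} separated tolerant from ordinary testing for general properties. Testing satisfiability of a hidden bounded-degree \emph{instance}~\cite{BOT,Fei,Yoshida26} is a different problem, although our use of hidden right-hand sides follows~\cite{BOT}.

On the computational side, Takhanov~\cite{Takhanov} classified CSPs with arbitrary unary costs, solving the tractable cases through perfect graphs. Kolmogorov and \v{Z}ivn\'y~\cite{KZ} extended this to conservative valued CSPs. Our gadgets on pairs of values are in the spirit of these papers, and the computational dichotomy in Corollary~\ref{cor:np} is another description of Takhanov's. The approximability of the distance for Boolean templates is classified in~\cite{BHMS}. Near-unanimity appears in~\cite{DHL} as a necessary condition for constant-factor approximation of minimum-cost CSPs.

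The proof of Theorem~\ref{the:cover} borrows several ideas. Sampling and doubling is Clarkson's method~\cite{Clarkson}, which Assadi~\cite{Assadi} applied to matchings. The separation of frequent from rare pairs resembles a step in stochastic matching~\cite{BDH}. Lemma~\ref{lem:predict} is a sampling analogue of the container method~\cite{BMS,ST}. Bhattacharya, Kiss and Saranurak~\cite{BKS} obtained a polynomial saving for estimating matching size from adjacency queries; there the edges are hidden and the trivial bound is $N^2$.

\subsection{Open problems}

The constant $c$ in Theorem~\ref{the:cover} tends to zero with $\epsilon$. We do not know whether this is necessary, even for monotonicity. For a near-unanimity template that is not a comparability template, it remains to find the best factor achievable with $o(n)$ queries. It would also be interesting to classify estimation without the equality relation. Finally, the proof of Theorem~\ref{the:tolerant}(3) uses $\delta>0$, and we make no claim about the question of~\cite{CVY} on ordinary testing without quantifiers.

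\subsection{Organization}

Section~\ref{sec:pre} collects the known results that we use most often. Section~\ref{sec:constant} gives the constant-query algorithms, and Section~\ref{sec:sublinear} proves Theorem~\ref{the:cover} and derives the sublinear ones. Section~\ref{sec:linear} proves the linear lower bounds and completes the classifications.

\section{Preliminaries}\label{sec:pre}

\paragraph{Instances.}
We write $V$ for the set of free variables and $w$ for the weights, which may be zero. A \emph{solution} is a satisfying assignment to $V$, and instances given to a tester are assumed to have one. A partial assignment is \emph{extendable} if it is a restriction of a solution. Thus
\begin{equation}\label{eq:dist}
\dist_\caI(f)=1-\max\{w(X): f|_X\text{ is extendable}\}.
\end{equation}
Quantifying a variable deletes its points from the conflict graph. So for a comparability template, instances of $\eCSP(\bfA)$ also have comparability graphs as conflict graphs. For Theorems~\ref{the:tolerant} and~\ref{the:estimation}, we prove upper bounds for $\eCSP(\bfA)$ and lower bounds for $\CSP(\bfA)$.

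\begin{lemma}[\cite{BP,JCC}]\label{lem:bp}
A template has a $(k+1)$-ary near-unanimity polymorphism if and only if, in each of its instances, a partial assignment is extendable whenever all its restrictions to at most $k$ variables are extendable.
\end{lemma}

Let $\mathcal V(\bfA)$ be the variety generated by the algebra of polymorphisms of $\bfA$. Varieties appear only in the next statement and in Lemma~\ref{lem:blocker}.

\begin{theorem}[{\cite[Sections 3 and 4]{CVY}}]\label{the:cvy}
Let $\bfA$ be a template.
\begin{itemize}
\itemsep=0pt
\item[(a)] If $\bfA$ has majority and Maltsev polymorphisms, then $\eCSP(\bfA)$ has a constant-query one-sided error $\epsilon$-tester for every $\epsilon>0$.
\item[(b)] Otherwise, for some $\epsilon>0$, $\CSP(\bfA)$ has no constant-query $\epsilon$-tester.
\item[(c)] If $\mathcal V(\bfA)$ is not congruence meet semidistributive, then for some $\epsilon>0$ every $\epsilon$-tester for $\CSP(\bfA)$ makes $\Omega(n)$ queries.
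\end{itemize}
\end{theorem}

\paragraph{Comparability graphs.}
An \emph{arc} of a graph is an ordered pair of adjacent vertices. The arcs $(p,q)$ and $(p,q')$ are \emph{linked} if $q,q'$ are equal or non-adjacent, and in that case so are $(q,p)$ and $(q',p)$. A transitive orientation contains both or neither of two linked arcs. We write $P_4$ for the path on four vertices.

\begin{lemma}[\cite{Seinsche,Gallai}]\label{lem:gallai}
\begin{itemize}
\itemsep=0pt
\item[(a)] If a graph on at least two vertices has no induced $P_4$, then it or its complement is disconnected.
\item[(b)] A graph that is not a comparability graph has an induced subgraph that contains an induced $P_4$ and in which any two arcs are joined by a chain of linked arcs.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Seinsche's theorem. For (b), take a minimal induced subgraph that is not a comparability graph. Comparability graphs are closed under substitution, so this subgraph has no non-trivial module. By (a) it contains an induced $P_4$. Gallai proved that, in a graph without non-trivial modules, any arc is chained to any other arc or to the reverse of that arc. He also proved that a graph is a comparability graph unless some arc is chained to its own reverse. Together these give (b).
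\end{proof}

\paragraph{Covers.}
For a function $y$ on a finite set, $y(X)$ denotes its sum over $X$. A \emph{fractional cover} of a hypergraph is a non-negative function $y$ on the vertices with $y(e)\ge1$ for every edge $e$. We write $\tau_w$ and $\tau_w^*$ for the least weights of an integral and of a fractional cover, and omit $w$ for unit weights. If edges have size at most $k$, then $\tau^*_w\le\tau_w\le k\tau^*_w$. In bipartite graphs $\tau^*_w=\tau_w$. A \emph{fractional matching} is a non-negative function on the edges whose sum at each vertex is at most one. By duality, $\tau^*$ is the largest total mass of a fractional matching.

\section{Constant-Query Algorithms}\label{sec:constant}

\subsection{Tolerant testing}

A tester is somewhat tolerant if it queries each variable with probability not much larger than its weight~\cite{PRR}. The freedom to quantify variables away lets us arrange this.

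\begin{theorem}\label{the:const-tolerant}
If $\bfA$ has majority and Maltsev polymorphisms, then for every $\epsilon\in(0,1)$ there is $\delta>0$ such that $\eCSP(\bfA)$ has a constant-query $(\delta,\epsilon)$-tolerant tester.
\end{theorem}

\begin{proof}
Take the $(\epsilon/2)$-tester of Theorem~\ref{the:cvy}(a). Make it non-adaptive by querying its whole decision tree once its coins are fixed, and let $q$ be the resulting constant number of queries.

Fix an instance. Let $\mathcal T$ be the set of its non-adaptive one-sided error $\epsilon$-testers with at most $q$ queries. For such a tester, let $\pi(x)$ be the probability that it queries $x$. The vectors $\pi$ that arise form a compact convex set. If $w(X)\le\epsilon/2$, then some member of $\mathcal T$ never queries $X$: quantify the variables of $X$, renormalize the weights, and run the $(\epsilon/2)$-tester.

We claim that some member of $\mathcal T$ has $\pi\le(2q/\epsilon)w$. If not, a separating hyperplane gives $\lambda\ge0$ with $\langle\lambda,\pi\rangle>(2q/\epsilon)\langle\lambda,w\rangle$ throughout $\mathcal T$. The set $X=\{x:\lambda(x)>2\langle\lambda,w\rangle/\epsilon\}$ has weight at most $\epsilon/2$. A tester that avoids $X$ has $\langle\lambda,\pi\rangle\le(2q/\epsilon)\langle\lambda,w\rangle$, a contradiction.

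Use this tester, and let $\delta=\epsilon/(6q)$. If $f$ differs from a solution on a set of weight at most $\delta$, then that set is queried with probability at most $1/3$. When it is not queried, the tester accepts.
\end{proof}

\subsection{Estimation}

In this subsection $\bfA$ is a comparability template with a Maltsev polymorphism $\mathsf m$, and $\caI$ is an instance. For a variable $x$ and a point $r$, let $N_x(r)$ be the set of values $a$ such that $(x,a)$ is a point compatible with $r$. If $r$ and $s$ are compatible, then $N_x(r)$ and $N_x(s)$ intersect.

The projection of the solution set onto two variables $x,y$ is preserved by $\mathsf m$. Hence the sets $N_x(r)$, for points $r$ on $y$, are pairwise equal or disjoint. They are the classes of an equivalence relation $\theta_{xy}$ that is also preserved by $\mathsf m$.

\begin{lemma}\label{lem:laminar}
For any points $r,s$ and any variable $x$, the sets $N_x(r)$ and $N_x(s)$ are nested or disjoint.
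\end{lemma}

\begin{proof}
Let $r$ and $s$ lie on the variables $y$ and $z$. Suppose that $a\in N_x(r)\setminus N_x(s)$, that $b$ is in both sets, and that $c\in N_x(s)\setminus N_x(r)$. Put $d=\mathsf m(a,b,c)$. Then $d$ is $\theta_{xy}$-related to $\mathsf m(b,b,c)=c$ and $\theta_{xz}$-related to $\mathsf m(a,b,b)=a$. So there are points $r'$ on $y$ and $s'$ on $z$ with $c,d\in N_x(r')$ and $a,d\in N_x(s')$. The set $N_x(r')$ is disjoint from $N_x(r)$, and $N_x(s')$ is disjoint from $N_x(s)$. Writing $a$ for the point $(x,a)$, and similarly for $b,c,d$, we obtain the chain of linked arcs
\[
(a,c),\ (a,r'),\ (a,d),\ (r,d),\ (b,d),\ (b,s'),\ (b,a),\ (s,a),\ (c,a).
\]
It joins an arc to its reverse, which is impossible in a comparability graph.
\end{proof}

\begin{lemma}\label{lem:cograph}
The graph $G_\caI$ has no induced $P_4$.
\end{lemma}

\begin{proof}
Suppose that $p,q,p',q'$ is an induced path, with $q=(y,c)$ and $p'=(x,a)$. The set $N_y(p)$ meets $N_y(q')$, and $c$ lies only in the latter. So $N_y(p)\subseteq N_y(q')$. Since $N_y(p)$ also meets $N_y(p')$, some point $r$ on $y$ is compatible with both $p'$ and $q'$.

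Now $N_x(q')$ meets $N_x(r)$, and $a$ lies only in the latter. So $N_x(q')\subseteq N_x(r)$. Since $N_x(q')$ meets $N_x(q)$, so does $N_x(r)$. The points $q$ and $r$ lie on the same variable, and therefore $N_x(q)=N_x(r)$. But $a\in N_x(r)\setminus N_x(q)$.
\end{proof}

\begin{theorem}\label{the:const-estimation}
If $\bfA$ is a comparability template with a Maltsev polymorphism, then $\eCSP(\bfA)$ has a constant-query $\epsilon$-estimator for every $\epsilon>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:bp}, the solutions are the independent sets of $G_\caI$ that have a point on every variable. The points on one variable form a clique, every point is in a solution, and there is no induced $P_4$. We treat all graphs with these properties, by induction on the largest number $d$ of points on a variable. The claim is that any additive error and any failure probability can be achieved with a number of queries that depends only on these two parameters and on $d$.

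The connected components partition the variables. The distance is the weighted average of the normalized distances of the components. It therefore suffices to sample a constant number of components by weight and to estimate the distance of each, with smaller error and failure probability.

A component with a single point takes one query; this covers $d=1$. By Lemma~\ref{lem:gallai}(a), any other component splits into two non-empty parts with all edges present between them. Each solution of the component lies within one part. Each part contains a solution, and so has a point on every variable of the component. Hence both parts have the stated properties, with at most $d-1$ points on each variable. The distance of the component is the smaller of their two distances, and we estimate both by induction.
\end{proof}

\section{Sublinear-Query Algorithms}\label{sec:sublinear}

We first reduce Theorem~\ref{the:cover} to unit weights. Replace each vertex $v$ by $\lfloor w(v)N/\epsilon\rfloor+1$ copies, and each edge by all sets that consist of one copy of each of its vertices. There are $O(N)$ copies. Some optimal fractional cover is constant on the copies of each vertex, since all of them can be lowered to their minimum. So $\epsilon/N$ times the new optimum is within $\epsilon$ of the old one.

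From now on $\caH$ has vertex set $W$ with $|W|=N$ and has at least one edge. Our goal is to estimate $\tau^*(\caH[S])$ within $101\epsilon N$. As $\epsilon$ is arbitrary, this suffices.

\subsection{Hypergraphs of small degree}

We use the following theorem of Ghaffari~\cite{Ghaffari}. In a graph with at most $N'$ vertices and maximum degree $\Delta'$, a randomized algorithm can answer membership queries to a maximal independent set using $\mathrm{poly}(\Delta')\log N'$ probes of the adjacency lists per answer. The set is determined by the graph and the random string, and the algorithm succeeds on all vertices with probability at least $1-1/N'$. We combine this with the multiplicative update method of Garg and K\"onemann~\cite{GK}.

\begin{lemma}\label{lem:local}
There are integers $r,C$ and a finite set $\Sigma\subseteq[0,1]^{r+1}$, depending only on $k$ and $\epsilon$, such that the following holds. Let $H$ be a known hypergraph on $W$ with non-empty edges of size at most $k$ and degrees at most $\Delta$, and let $S\subseteq W$. There is a random labeling $\phi=(\phi_0,\dots,\phi_r):W\to\Sigma$ such that
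\begin{itemize}
\itemsep=0pt
\item[(a)] every $\phi_j$ is a fractional cover of $H$ and equals $1$ outside $S$;
\item[(b)] $\min_j\phi_j(S)\le\tau^*(H[S])+\epsilon N$;
\item[(c)] with probability $1-O(1/N)$, each label $\phi(v)$ can be computed with at most $(\Delta\log N)^C$ queries to $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta>0$ small and then $r$ large, so that
\[
\frac{\ln(1+\eta)-\ln(1/\epsilon)/r}{\eta(1+\eta)}\ge1-\epsilon,
\]
and put $\theta_j=(1+\eta)^j$. Start with $y=1$ on $S$. In phase $j=1,\dots,r$, repeat the following $kr$ times: choose a maximal matching among the edges $e$ of $H[S]$ with $y(e)<\theta_j$, and multiply $y$ by $1+\eta$ on all matched vertices. At the end of the phase, let $\phi_j=y/\theta_j$ on $S$ and $\phi_j=1$ elsewhere. Let $\phi_0=1$.

By the end of phase $j$, a vertex has been matched at most $j$ times. So $\phi_j\le1$, and the labels come from a fixed finite set. While an edge has $y(e)<\theta_j$, each repetition raises one of its vertices. After $kr$ such repetitions some vertex of $e$ would have been raised $r$ times. Thus $y(e)\ge\theta_j$ at the end of the phase, which proves (a).

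Let $\sigma=\min_j\phi_j(S)\le N$. For (b) we may assume $\sigma\ge\epsilon N$. Throughout phase $j$ we have $y(S)\ge\sigma\theta_{j-1}$. So each matched edge increases $y(S)$ by at most $\eta\theta_j\le\eta(1+\eta)y(S)/\sigma$. If $t$ edges are matched in all, counted with multiplicity, then at the end
\[
\epsilon N\theta_r\le\sigma\theta_r\le y(S)\le N\exp\bigl(\eta(1+\eta)t/\sigma\bigr).
\]
By the choice of $\eta$ and $r$, this gives $t/r\ge(1-\epsilon)\sigma$. Each vertex is matched at most $r$ times, so giving mass $1/r$ to every matched edge yields a fractional matching. Hence $\tau^*(H[S])\ge(1-\epsilon)\sigma$, which proves (b).

A maximal matching is a maximal independent set in the intersection graph of the eligible edges. This graph has at most $N^k$ vertices and degrees at most $k\Delta$, and one of its adjacency lists can be found from $O(\Delta)$ current values of $y$. Choose each matching by Ghaffari's algorithm. Then one value of $y$ after a repetition costs $\mathrm{poly}(\Delta)\log N$ values before it. There are $kr^2$ repetitions, which proves (c). If Ghaffari's algorithm fails, we define $\phi$ using an arbitrary maximal matching, so that (a) and (b) always hold.
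\end{proof}

\subsection{Predicting a hidden set}

The next lemma concerns a hidden set $U$ that spans little weight in a known family of tuples. If no pair of elements is frequent in the family, then a small sample of $U$ yields known sets that nearly contain $U$ and still span little weight.

\begin{lemma}\label{lem:predict}
Let $s\le k$, and let $\omega$ assign known non-negative weights to $s$-tuples of distinct elements of a set $Z$. Suppose that the tuples containing any two given elements have total weight at most $\beta$. Let $p,\rho\in(0,1]$ and $\theta>0$ satisfy $\theta\rho^k\ge2k\beta p^{-k}$. With at most $kp|Z|$ expected queries to a set $U\subseteq Z$, we can construct sets $U_1,\dots,U_s\subseteq Z$ such that
\[
\E\,\omega(U_1\times\dots\times U_s)\le2\theta\rho|Z|
\qquad\text{and}\qquad
\sum_{j=1}^s\E|U\setminus U_j|\le2k\rho|Z|+\frac{\omega(U^s)}{\theta\rho^k}.
\]
\end{lemma}

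\begin{proof}
Put $\theta_j=\theta\rho^j$. We construct the sets in the order $j=s,s-1,\dots,1$. At stage $j$, form a fresh set $P$ by taking each element of $Z$ independently with probability $p$, and query the elements of $P$. For $v\in Z$, let
\begin{align*}
d(v)&=\omega\bigl(U^{j-1}\times\{v\}\times U_{j+1}\times\dots\times U_s\bigr),\\
\hat d(v)&=p^{-(j-1)}\,\omega\bigl((U\cap P)^{j-1}\times\{v\}\times U_{j+1}\times\dots\times U_s\bigr).
\end{align*}
We know $\hat d(v)$ for every $v$, and we set $U_j=\{v:\hat d(v)\le\theta_j\}$.

Condition on the earlier stages. Then $\E\hat d(v)=d(v)$. Two tuples contribute independently to $\hat d(v)$ unless their first $j-1$ entries have an element in common. In that case their covariance is at most $p^{-k}$ times the product of their weights. For a fixed tuple, the tuples that contain both $v$ and one of its first $j-1$ entries have total weight at most $k\beta$. Therefore
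\[
\Var\hat d(v)\le k\beta p^{-k}d(v).
\]
If $d(v)>2\theta_j$, Chebyshev's inequality gives $\Pr[v\in U_j]\le4k\beta p^{-k}/d(v)\le2\theta_j/d(v)$. So $d(v)\Pr[v\in U_j]\le2\theta_j$ for every $v$. Markov's inequality gives $\Pr[v\notin U_j]\le d(v)/\theta_j$.

Write $F_j=\omega(U^j\times U_{j+1}\times\dots\times U_s)$. At stage $j$ we have $F_j=\sum_{v\in U}d(v)$ and $F_{j-1}=\sum_{v\in U_j}d(v)$. Summing the two estimates, we get
\[
\E F_{j-1}\le2\theta_j|Z|\qquad\text{and}\qquad\E|U\setminus U_j|\le\E F_j/\theta_j.
\]
The first inequality for $j=1$ is the first claim. The second is at most $2\rho|Z|$ for $j<s$, and at most $\omega(U^s)/(\theta\rho^k)$ for $j=s$.
\end{proof}

\subsection{Putting things together}

\begin{proof}[Proof of Theorem~\ref{the:cover}]
Take $r,C,\Sigma$ from Lemma~\ref{lem:local}, and define the constants
\[
b=C(2k^2+k+5),\qquad h=1+k(b+4k+3),\qquad \ell=\lceil k^2/\epsilon\rceil.
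\]
For $0\le i\le\ell$, let $D_i=N^{h^{i-\ell}}$, so that $D_{i+1}=D_i^h$ and $D_\ell=N$. We may assume that $N$ is large. In particular, $D_0$ exceeds $\log N$ and any expression that depends only on $k$ and $\epsilon$.

A labeling $\psi$ with values in $\Sigma$ \emph{violates} an edge $e$ if $\psi_j(e)<1$ for some $j$. The algorithm keeps a number $\lambda(e)$, initially $1$, for every edge of $\caH$. It performs $T=\lceil k\log_2N/\epsilon\rceil$ rounds, each consisting of the five steps below. Within a round, $\mu$ denotes the probability distribution proportional to $\lambda$.

\paragraph{Step 1: choose a scale.}
The \emph{frequency} of a pair of vertices is the probability that an edge drawn from $\mu$ contains it. The frequencies sum to at most $k^2$. So for some $i<\ell$, the pairs with frequency in $(1/(ND_{i+1}),1/(ND_i)]$ have total frequency at most $\epsilon$. Call these pairs \emph{intermediate}. Call the more frequent pairs \emph{heavy} and the less frequent ones \emph{light}. Set
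\[
D=D_i,\qquad \rho=D^{-2k-1},\qquad \gamma=\rho^k/D,\qquad p=D^{-b-2k-2}.
\]

\paragraph{Step 2: build a hypergraph of small degree.}
Sample $\lceil ND/\gamma\rceil$ edges independently from $\mu$. Let $X$ be the set of vertices that lie in more than $D^2$ heavy pairs or in more than $D^2/\gamma$ sampled edges. There are at most $k^2ND$ heavy pairs, so $|X|\le(2k^2+2k)N/D\le\epsilon N$.

A \emph{cluster} is a non-empty set of at most $k$ vertices outside $X$ that is connected by the heavy pairs it contains. A vertex lies in at most $k!\,D^{2k-2}\le D^{2k-1}$ clusters. Each edge disjoint from $X$ \emph{splits} into clusters, namely its connected components under the heavy pairs it contains.

Let $H$ consist of the edges of $\caH$ that are disjoint from $X$ and either were sampled or are themselves clusters. Its degrees are at most $D^{2k-1}+D^2/\gamma\le D^{2k^2+k+4}$. No query has been made in this round so far.

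\paragraph{Step 3: cover it.}
Apply Lemma~\ref{lem:local} to $H$ and $S\setminus X$. This gives a labeling $\phi$, each value of which costs at most $D^b$ queries. Put $\val=\min_j\phi_j(S)$. Since $H\subseteq\caH$ and $|X|\le\epsilon N$,
\begin{equation}\label{eq:upper}
\val\le\tau^*(\caH[S])+2\epsilon N.
\end{equation}
Estimate $\val$ within $\epsilon N$, with failure probability at most $1/(100T)$, from $O(\log T)$ random vertices.

Let $B$ be the set of edges of $\caH$ that $\phi$ violates; the algorithm does not know this set. No edge of $B$ meets $X$ or belongs to $H$. In particular, no sampled edge is in $B$. By a union bound, the probability that some labeling $W\to\Sigma$ violates a set of $\mu$-measure more than $\gamma$ but no sampled edge is at most $|\Sigma|^Ne^{-ND}\le\gamma$. Hence
\begin{equation}\label{eq:violated}
\E\mu(B)\le2\gamma.
\end{equation}

\paragraph{Step 4: predict the violated edges.}
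Let $Z$ be the set of pairs $(K,\psi)$ in which $K$ is a cluster and $\psi:K\to\Sigma$. Then $|Z|\le ND^{2k}$. Let $U\subseteq Z$ consist of the pairs $(K,\phi|_K)$. A membership query to $U$ takes at most $k$ values of $\phi$.

For each $s\in\{2,\dots,k\}$ we define weights $\omega_s$ on $s$-tuples. Take an edge $e$ that is disjoint from $X$, contains no intermediate pair, and splits into $s$ clusters $K_1,\dots,K_s$, listed in a fixed order. For each $\psi:e\to\Sigma$ that violates $e$, give weight $\mu(e)$ to the tuple
\[
\bigl((K_1,\psi|_{K_1}),\dots,(K_s,\psi|_{K_s})\bigr),
\]
and call it a \emph{tuple of $e$}. All other tuples have weight zero. Clearly $\omega_s(U^s)\le\mu(B)$.

A pair of vertices from two different clusters of such an edge is light. So the tuples containing any two given elements of $Z$ have total weight at most $\beta=|\Sigma|^k/(ND^h)$. Since $D^h=D(p\rho)^{-k}$, the hypothesis of Lemma~\ref{lem:predict} holds with $\theta=1/N$. Apply that lemma for each $s$, obtaining sets $U^{(s)}_1,\dots,U^{(s)}_s$. Let $B'$ consist of the edges that contain an intermediate pair, together with the edges that have a tuple in $U^{(s)}_1\times\dots\times U^{(s)}_s$ for some $s$. The algorithm knows $B'$.

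\paragraph{Step 5: update.}
Double $\lambda(e)$ for every $e\in B'$.

\medskip
After the last round, the algorithm outputs the largest of its $T$ estimates of $\val$.

\paragraph{Correctness.}
Fix an optimal fractional matching $M$ of $\caH[S]$. Its total mass is $\tau^*(\caH[S])\le N$. In every round, each $\phi_j$ covers all edges outside $B$, and so
\begin{equation}\label{eq:lower}
\tau^*(\caH[S])\le\val+M(B).
\end{equation}
We will show that $M(B)$ is small in some round.

Since $\rho|Z|\le N/D$, the first conclusion of Lemma~\ref{lem:predict} gives
\begin{equation}\label{eq:small}
\E\mu(B')\le\epsilon+2k/D\le2\epsilon.
\end{equation}
Consider an edge $e\in B\setminus B'$. It is disjoint from $X$ and has no intermediate pair. It is not a cluster, because it is not in $H$. So it splits into $s\ge2$ clusters, and its tuple given by $\phi$ lies in $U^s$ but not in $U^{(s)}_1\times\dots\times U^{(s)}_s$. Thus $e$ contains the cluster of an element of $U\setminus U^{(s)}_j$, for some $s$ and $j$. The edges containing a given cluster have $M$-mass at most one. By the second conclusion of Lemma~\ref{lem:predict} and~\eqref{eq:violated},
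\begin{equation}\label{eq:missed}
\E M(B\setminus B')\le k\Bigl(\frac{2kN}{D}+\frac{2\gamma N}{\rho^k}\Bigr)=\frac{k(2k+2)N}{D}\le\epsilon N.
\end{equation}

Now index the rounds by $t$, and let $\Lambda$ be the final sum of the numbers $\lambda(e)$. The initial sum is at most $N^k$, and round $t$ multiplies it by $1+\mu_t(B'_t)$. By~\eqref{eq:small},
\[
\E\log_2\Lambda\le k\log_2N+3\epsilon T\le4\epsilon T.
\]
No edge is doubled more than $\log_2\Lambda$ times, so $\sum_tM(B'_t)\le N\log_2\Lambda$. Together with~\eqref{eq:missed}, this gives
\[
\E\Bigl[\frac1T\sum_{t=1}^TM(B_t)\Bigr]\le5\epsilon N.
\]
With probability at least $19/20$, some round therefore has $M(B_t)\le100\epsilon N$. If also all the estimates are accurate, then~\eqref{eq:upper} and~\eqref{eq:lower} show that the output is within $101\epsilon N$ of $\tau^*(\caH[S])$.

\paragraph{Query complexity.}
The probability that Lemma~\ref{lem:local}(c) fails in some round is $O(T/N)=o(1)$. We allow $D^b$ queries for each label, and outside that event the algorithm behaves as analyzed above. Step 3 makes at most $D^{b+1}\le N/D$ queries, since $D^h\le N$. Step 4 makes at most $k^3p|Z|D^b\le N/D$ queries in expectation. The expected total is at most $2TN/D_0$, and we stop the algorithm if it exceeds $100$ times this bound. The overall failure probability is at most $1/20+1/100+1/100+o(1)\le1/10$. The number of queries is $O(N^{1-c})$ for any $c<h^{-\ell}$.
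\end{proof}

\subsection{From covers to assignments}

\begin{theorem}\label{the:sub-tolerant}
If $\bfA$ has a $(k+1)$-ary near-unanimity polymorphism and $\delta<\epsilon/k$, then $\eCSP(\bfA)$ has a $(\delta,\epsilon)$-tolerant tester with $O(n^{1-c})$ queries for some $c>0$.
\end{theorem}

\begin{proof}
Let $\caH$ have vertex set $V\times A$, and give $(x,a)$ the weight $w(x)$. Its edges are the non-extendable partial assignments on at most $k$ variables. Let $S=\{(x,f(x)):x\in V\}$; a membership query to $S$ takes one query to $f$. By~\eqref{eq:dist} and Lemma~\ref{lem:bp}, $\dist_\caI(f)=\tau_w(\caH[S])$. So $\tau^*_w(\caH[S])\le\delta$ on the inputs that must be accepted, and $\tau^*_w(\caH[S])>\epsilon/k$ on those that must be rejected. The total weight is the constant $|A|$, so Theorem~\ref{the:cover} distinguishes the two cases.
\end{proof}

\begin{theorem}\label{the:sub-estimation}
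If $\bfA$ is a comparability template and $\epsilon>0$, then $\eCSP(\bfA)$ has an $\epsilon$-estimator with $O(n^{1-c})$ queries for some $c>0$.
\end{theorem}

\begin{proof}
Fix a transitive orientation $\prec$ of $G_\caI$, and give each point the weight of its variable. Let $Q$ be the set of points of the form $(x,f(x))$. By~\eqref{eq:dist} and Lemma~\ref{lem:bp}, $1-\dist_\caI(f)$ is the largest weight of an antichain in $Q$.

We use Fulkerson's reduction~\cite{Fulkerson}. Let $F$ be the bipartite graph that has two copies $p^-,p^+$ of each point $p$, both with the weight of $p$, and an edge $p^-q^+$ whenever $p\prec q$. Let $S$ consist of both copies of the points in $Q$. Given a cover of $F[S]$, the points of $Q$ with neither copy in the cover form an antichain. Conversely, given a maximal antichain of $Q$, every other point of $Q$ is either below or above it, but not both. Taking $p^-$ for the points below and $p^+$ for the points above gives a cover of $F[S]$. Consequently
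\[
\dist_\caI(f)=1-w(Q)+\tau_w(F[S])=1-w(Q)+\tau^*_w(F[S]).
\]
We estimate $w(Q)$ by sampling, and the last term by Theorem~\ref{the:cover}.
\end{proof}

\section{Linear Lower Bounds}\label{sec:linear}

\subsection{A linear system with hidden right-hand sides}

Let $q\ge23$ be a prime, and let $t=\lceil\log_2(20q^3)\rceil$, so that $t\le q$. Let $\RS\subseteq\bbF_q^t$ consist of the vectors $(P(1),\dots,P(t))$ for polynomials $P$ of degree at most two. It has $q^3$ elements, and any three coordinates of a random element are uniform and independent.

Take $t$ disjoint sets of $N$ \emph{unknowns} each, and let $m=200qtN$. A \emph{system} is a list of $m$ \emph{rows}, each of which is a tuple $e=(x_1,\dots,x_t)$ with one unknown from each set. A \emph{right-hand side} $z$ assigns a vector $z_e\in\bbF_q^t$ to each row. In the \emph{uniform} distribution these vectors are uniform and independent. In the \emph{planted} distribution we choose a uniform assignment $\xi$ of field elements to the unknowns, and let $z_e$ be $(\xi(x_1),\dots,\xi(x_t))$ plus an independent uniform element of $\RS$.

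Suppose that each unknown $x$ is given a list $L(x)\subseteq\bbF_q$. A row $e$ is \emph{satisfied} if $z_e-\alpha\in\RS$ for some $\alpha\in L(x_1)\times\dots\times L(x_t)$. It is \emph{sparse} if its $t$ lists have average size at most $q/2$.

\begin{lemma}\label{lem:system}
There is $\kappa=\kappa(q)>0$ such that, for all large $N$, some system has $O(N)$ pairs of intersecting rows and has the following properties.
\begin{itemize}
\itemsep=0pt
\item[(a)] In the planted distribution, any $\kappa N$ or fewer of the vectors $z_e$ are uniform and independent.
\item[(b)] In the uniform distribution, with probability $1-o(1)$, no choice of lists makes more than $m/10$ rows both sparse and satisfied.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the rows independently and uniformly. The expected number of intersecting pairs is at most $tm^2/N=O(N)$, and the actual number is at most ten times this bound with probability at least $9/10$.

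Reveal the entries of $s$ given rows one at a time. Each repeats an earlier entry with probability at most $s/N$. So the probability that some $s$ rows have more than $3s/2$ repeats is at most
\[
\binom ms2^{ts}(s/N)^{3s/2}\le\bigl(600qt\,2^t\sqrt{s/N}\bigr)^s.
\]
For small $\kappa$, the sum of these bounds over $1\le s\le\kappa N$ is below $1/10$. Fix a system for which neither bad event occurs.

Among any $s\le\kappa N$ rows, at most $3s$ entries hold an unknown that occurs more than once in these rows. Hence some row $e$ has at most three such entries. Condition on $\xi$ at all unknowns of the other $s-1$ rows, and on the elements of $\RS$ chosen for those rows. The element of $\RS$ chosen for $e$ makes the at most three shared coordinates of $z_e$ uniform, and $\xi$ makes the other coordinates uniform and independent of them. So $z_e$ is uniform and independent of the other $s-1$ vectors, and (a) follows by induction on $s$.

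For (b), fix the lists. By the inequality of arithmetic and geometric means, a sparse row is satisfied with probability at most $q^3\prod_i(|L(x_i)|/q)\le q^32^{-t}\le1/20$. These events are independent. By Hoeffding's inequality, more than $m/10$ of them occur with probability at most $\exp(-m/200)=\exp(-qtN)$. There are only $2^{qtN}$ choices of lists.
\end{proof}

By (a), an adaptive algorithm that reads at most $\kappa N$ of the vectors $z_e$ has the same output distribution in the planted and in the uniform case. In both of our reductions from this problem, the instance does not depend on $z$, it has $O(N)$ variables, and each value of the assignment depends on at most one $z_e$. To prove a linear lower bound, it then suffices to show that the distance differs in the two cases.

\subsection{Templates without a near-unanimity polymorphism}

\begin{lemma}\label{lem:blocker}
Suppose that $\bfA$ has no near-unanimity polymorphism and that $\mathcal V(\bfA)$ is congruence meet semidistributive. Then there are sets $\emptyset\ne A_0\subsetneq A_1\subseteq A$ such that, for every $j$, the relation
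\[
\mathrm{OR}_j=A_1^j\setminus(A_1\setminus A_0)^j
\]
has a primitive positive definition from $\Gamma$ and the singleton unary relations.
\end{lemma}

\begin{proof}
A variety with a cube term is congruence modular, and if it is also congruence distributive then it has a near-unanimity term~\cite{BIMMVW}. A modular meet semidistributive lattice is distributive. So $\mathcal V(\bfA)$ has no cube term, and neither does the algebra of idempotent polymorphisms of $\bfA$. Markovi\'c, Mar\'oti and McKenzie~\cite{MMM} proved that a finite idempotent algebra without a cube term has a \emph{cube term blocker}, which is a pair $\emptyset\ne A_0\subsetneq A_1$ for which all the relations $\mathrm{OR}_j$ are invariant. The idempotent polymorphisms are exactly the polymorphisms of $\Gamma$ together with the singletons, so these relations are definable as claimed~\cite{Geiger}.
\end{proof}

Assume the conclusion of the lemma, and fix $a\in A_0$ and $b\in A_1\setminus A_0$. Call a variable \emph{on} if its value is in $A_0$. Our instances will have an \emph{anchor} variable $c_u$ of weight $1/(2|A|)$ for every $u\in A$, and our assignments will map $c_u$ to $u$.

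Consider a satisfiable condition on which variables are on, and suppose that it is \emph{monotone}: turning more variables on preserves it. Such a condition is a conjunction of clauses of the form ``one of these $j$ variables is on'', where we may take $j\ge2$ by repeating a variable. Replace each clause by the definition of $\mathrm{OR}_j$, with fresh auxiliary variables. Remove equalities by identifying variables, and identify each variable that is required to equal $u$ with $c_u$. No coordinate of $\mathrm{OR}_j$ is constant and no two coordinates always agree, so this never merges two arguments of the definition with each other or with an anchor. We obtain constraints over $\Gamma$ with two properties.
\begin{itemize}
\itemsep=0pt
\item A solution that gives every anchor its intended value satisfies the condition.
\item An $\{a,b\}$-valued assignment that satisfies the condition extends to a solution that gives every anchor its intended value.
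\end{itemize}

\begin{theorem}\label{the:lin-tolerant}
If $\bfA$ has no near-unanimity polymorphism, then there is $\epsilon>0$ such that, for every $\delta>0$, every $(\delta,\epsilon)$-tolerant tester for $\CSP(\bfA)$ makes $\Omega(n)$ queries.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:cvy}(c), we may assume that Lemma~\ref{lem:blocker} applies. Let $\epsilon=1/(30|A|)$, which is at most $1/60$. Given $\delta$, choose a prime $q\ge\max\{23,1/\delta\}$ and take the system of Lemma~\ref{lem:system}. Besides the anchors, the instance has two kinds of variables, each kind of total weight $1/4$.
\begin{itemize}
\itemsep=0pt
\item For each unknown $x$ and each $\sigma\in\bbF_q$, there is a variable $[x,\sigma]$ of weight $\deg(x)/(4tmq)$, where $\deg(x)$ counts the rows containing $x$. Let $L(x)$ be the set of $\sigma$ for which $[x,\sigma]$ is on.
\item For each row $e$ and each set $J\subseteq\bbF_q^t$, there is a variable $[e,J]$. These variables have equal weights. A vector $v$ is \emph{allowed at $e$} if $[e,J]$ is on for every $J$ containing $v$.
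\end{itemize}
For each row $e=(x_1,\dots,x_t)$ we require that $v-\alpha\in\RS$ for some $v$ allowed at $e$ and some $\alpha\in L(x_1)\times\dots\times L(x_t)$. This is a monotone condition on a bounded number of variables. We impose it as described above, leaving the auxiliary variables free and giving them weight zero. The instance has $O(N)$ variables.

Given $z$, let $f$ map every $[x,\sigma]$ to $b$. Let it map $[e,J]$ to $a$ if $z_e\in J$, and to $b$ otherwise. On the auxiliary variables it takes an arbitrary fixed value.

If $z$ is planted with assignment $\xi$, we change each $[x,\xi(x)]$ to $a$ and correct the auxiliary variables. The result is a solution, so $\dist_\caI(f)\le1/(4q)\le\delta$.

Now let $z$ have the property in Lemma~\ref{lem:system}(b), and suppose that some solution is within distance $\epsilon$ of $f$. This solution changes no anchor, so it satisfies the condition for every row. To allow a vector other than $z_e$ at $e$, it must change a quarter of the variables $[e,J]$, at a cost of $1/(16m)$. This happens for at most $16\epsilon m$ rows. The cost of its lists is at least
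\[
\sum_x\frac{\deg(x)|L(x)|}{4tmq}=\frac1{4m}\sum_{e=(x_1,\dots,x_t)}\ \frac1t\sum_{i=1}^t\frac{|L(x_i)|}{q},
\]
so at most $8\epsilon m$ rows fail to be sparse. At least $(1-24\epsilon)m>m/10$ rows are therefore sparse and satisfied, a contradiction. Thus $\dist_\caI(f)>\epsilon$ with probability $1-o(1)$ in the uniform case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:two-sided}]
Again we may assume that Lemma~\ref{lem:blocker} applies. By~\cite{BHR}, there are $\epsilon_0>0$ and non-empty sets $\Pi\subseteq\{0,1\}^N$, for arbitrarily large $N$, such that every $\epsilon_0$-tester for $\Pi$ makes $\Omega(N)$ queries. Use the anchors together with free variables $[i,\beta]$ of weight $1/(4N)$, for $1\le i\le N$ and $\beta\in\{0,1\}$. Impose the monotone condition that, for some $y\in\Pi$, all the variables $[i,y_i]$ are on. Quantify the auxiliary variables, so that there are $2N+|A|$ free variables.

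Encode a string $u$ by mapping $[i,u_i]$ to $a$ and $[i,1-u_i]$ to $b$. If $u\in\Pi$, this is a solution. If $u$ is $\epsilon_0$-far from $\Pi$, then any solution either changes an anchor or turns on at least $\epsilon_0N$ variables. The distance is then at least $\min\{1/(2|A|),\epsilon_0/4\}$. Each query to the assignment takes at most one query to $u$.
\end{proof}

\subsection{Templates that are not comparability templates}

In this subsection $\bfA$ contains equality. A \emph{gadget} is a satisfiable instance of $\CSP(\bfA)$ together with a cost function $A\to\mathbb R$ for each variable and a tuple of distinguished variables. It \emph{expresses} the projection of its minimum-cost solutions onto that tuple.

Adding new costs on a sufficiently small scale optimizes a second objective among the old optima. In particular, we can restrict variables to subsets of $A$, provided that some optimum obeys the restrictions. We can also compose expressible relations by joining gadgets, provided that the result is non-empty. We say that $\bfA$ \emph{expresses NAND} if it expresses $\{(a,a),(a,b),(b,a)\}$ for some $a\ne b$.

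For ordered pairs of distinct elements of $A$, write $(a,b)\equiv(c,d)$ if $\{(a,c),(b,d)\}$ is expressible. This is an equivalence relation. By composition,
\begin{equation}\label{eq:nand}
\text{if $\{(a,c),(a,d),(b,c)\}$ is expressible and $(a,b)\equiv(c,d)$, then $\bfA$ expresses NAND.}
\end{equation}

\begin{lemma}\label{lem:nand}
If $\bfA$ is not a comparability template, then it expresses NAND.
\end{lemma}

\begin{proof}
Suppose first that $\bfA$ has no majority polymorphism. By Lemma~\ref{lem:bp}, some instance has a minimal non-extendable partial assignment $x_i\mapsto a_i$ $(1\le i\le j)$ with $j\ge3$. For $i\le3$, take a solution that agrees with it except at $x_i$, and let $b_i$ be its value there. Restrict $x_i$ to $\{a_i,b_i\}$ for $i\le3$ and to $\{a_i\}$ for $i>3$. Then minimize the number of indices $i\le3$ with $x_i=b_i$. This expresses
\[
\{(b_1,a_2,a_3),\ (a_1,b_2,a_3),\ (a_1,a_2,b_3)\}.
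\]
Fixing $x_2=a_2$ shows that $(a_1,b_1)\equiv(b_3,a_3)$. Fixing $x_1=a_1$ shows that $(a_2,b_2)\equiv(b_3,a_3)$. So~\eqref{eq:nand} applies to the projection onto $x_1,x_2$.

Suppose next that $G_\caI$ is not a comparability graph for some instance $\caI$. Let $(p,q)$ be an arc, with $p=(x,a)$ and $q=(y,c)$. Take any point $(x,b)$ compatible with $q$ and any point $(y,d)$ compatible with $p$. Restrict $x$ to $\{a,b\}$ and $y$ to $\{d,c\}$, and then maximize the number of points among $p,q$ that the solution contains. The maximum is one, and the gadget expresses $\{(a,d),(b,c)\}$. Thus all the pairs $(a,b)$ and $(d,c)$ obtained in this way lie in a single $\equiv$-class, which we denote by $[p,q]$.

Linked arcs have the same class. Indeed, if $(p,q)$ and $(p,q')$ are linked, then some solution $g$ contains both $q$ and $q'$, and $(a,g(x))$ lies in both $[p,q]$ and $[p,q']$. The other kind of link is symmetric. By Lemma~\ref{lem:gallai}(b), there is therefore an induced path $p,q,p',q'$ with $[p,q]=[q',p']$.

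Write $p=(x,a)$ and $q'=(x',a')$. Choose solutions $g_1$ containing $p,p'$, and $g_2$ containing $p,q'$, and $g_3$ containing $q,q'$. Put $b=g_3(x)$ and $b'=g_1(x')$. Then $(a,b)\in[p,q]$ and $(a',b')\in[q',p']$, so $(a,b)\equiv(a',b')$.

Maximize the number of points of the path that a solution contains. The optima are the solutions that contain one of $p,q$ and one of $p',q'$. Then restrict $x$ to $\{a,b\}$ and $x'$ to $\{a',b'\}$. The solutions $g_1,g_2,g_3$ remain, and they give $(x,x')$ the values $(a,b')$, $(a,a')$ and $(b,a')$. The value $(b,b')$ does not occur, since it would force both $q$ and $p'$. So~\eqref{eq:nand} applies again.
\end{proof}

\begin{lemma}\label{lem:vc}
Suppose that $\bfA$ expresses NAND, and let $F$ be a graph with $s$ vertices and edges in total. There are an instance $\caI$ of $\CSP(\bfA)$ with $O(s)$ variables and numbers $K$ and $K'=O(s)$ such that every vertex set $S$ determines an assignment $f_S$ with
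\[
\dist_\caI(f_S)=\bigl(K+\tau(F[S])\bigr)/K'.
\]
Each value of $f_S$ depends on the membership of at most one vertex in $S$.
\end{lemma}

\begin{proof}
Scale the costs of the gadget so that any solution whose distinguished pair lies outside $\{(a,a),(a,b),(b,a)\}$ costs at least one more than the minimum. We use unnormalized weights, and let $K'$ be their sum.

Each vertex $u$ is a variable of weight one, with $f_S(u)=b$ if $u\in S$ and $f_S(u)=a$ otherwise. For each edge, attach a copy of the gadget to its endpoints by equalities. Give the variables of the gadget weight zero and fixed values. To simulate the cost function $\chi$ of a gadget variable $y$, add for each $v\in A$ a variable $y_v$ that is constrained to equal $y$. Give it the weight $\max\chi-\chi(v)$, and let $f_S(y_v)=v$. In any solution $g$, these variables contribute $\chi(g(y))$ plus a constant to the distance.

Let $K$ be the sum of the least contributions of the gadgets. For a solution $g$, let $J=\{u\in S:g(u)=b\}$. The cost of $g$ is at least $K+|S\setminus J|$ plus the number of edges inside $J$, and this is at least $K+\tau(F[S])$. Equality is attained by assigning $b$ to a largest independent set of $F[S]$, assigning $a$ to all other vertices, and completing each gadget optimally.
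\end{proof}

\begin{theorem}\label{the:lin-estimation}
If $\bfA$ contains equality and is not a comparability template, then for some $\epsilon>0$ every $\epsilon$-estimator for $\CSP(\bfA)$ makes $\Omega(n)$ queries.
\end{theorem}

\begin{proof}
Take the system of Lemma~\ref{lem:system} with $q=23$. As in~\cite{FGLSS}, let $F$ have a vertex $(e,\alpha)$ for every row $e$ and every $\alpha\in\bbF_q^t$, viewed as an assignment to the unknowns of $e$. Two vertices are adjacent if they give some unknown different values. There are $O(N)$ pairs of intersecting rows, so $F$ has $O(N)$ vertices and edges.

Let $S=\{(e,\alpha):z_e-\alpha\in\RS\}$, which always has $q^3m$ elements. In the planted case, $F[S]$ has an independent set of size $m$. Any independent set of $F[S]$ defines lists of size at most one that satisfy at least as many rows as the set has vertices. So in the uniform case, with probability $1-o(1)$, every independent set has size at most $m/10$. The cover numbers in the two cases thus differ by at least $9m/10$. By Lemmas~\ref{lem:nand} and~\ref{lem:vc}, the distances differ by a positive constant.
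\end{proof}

When equality is available, Theorems~\ref{the:lin-tolerant} and~\ref{the:lin-estimation} also hold for uniform weights. Replace each variable $x$ by $\lfloor Cnw(x)\rfloor+1$ equal copies. This changes distances by $O(1/C)$, and $C$ can be any large constant.

\begin{corollary}\label{cor:np}
Let $\bfA$ contain equality. If $\bfA$ is a comparability template, then $\dist_\caI(f)$ can be computed in polynomial time from $\caI$ and $f$, with rational weights. Otherwise, computing it is NP-hard. Hence, unless $\mathrm P=\mathrm{NP}$, it has $\epsilon$-estimators with $o(n)$ queries for all $\epsilon>0$ if and only if it can be computed in polynomial time.
\end{corollary}

\begin{proof}
With a majority polymorphism, local consistency computes $G_\caI$ in polynomial time~\cite{JCC}. A transitive orientation and a minimum-weight bipartite vertex cover can also be found in polynomial time, so the formula in the proof of Theorem~\ref{the:sub-estimation} gives the distance. In the other case, Lemmas~\ref{lem:nand} and~\ref{lem:vc}, with $S$ the whole vertex set, give a reduction from vertex cover. The last statement follows from Theorems~\ref{the:sub-estimation} and~\ref{the:lin-estimation}.
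\end{proof}

\begin{proof}[Proof of Theorems~\ref{the:tolerant} and~\ref{the:estimation}]
Parts (1) are Theorems~\ref{the:const-tolerant} and~\ref{the:const-estimation}. The upper bounds in parts (2) are Theorems~\ref{the:sub-tolerant} and~\ref{the:sub-estimation}. The lower bounds in parts (2) follow from Theorem~\ref{the:cvy}(b), because tolerant testers and estimators both yield ordinary testers. Parts (3) are Theorems~\ref{the:lin-tolerant} and~\ref{the:lin-estimation}.
\end{proof}

\end{document}
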